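\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\eps}{\varepsilon}

\title[The inf-convolution formula for the $\Gamma$-divergence]{Necessary and sufficient conditions for the inf-convolution formula for the $\Gamma$-divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\Gamma$-divergence is obtained by restricting the Donsker--Varadhan formula to a class $\Gamma$ of test functions. Dupuis and Mao proved, for admissible classes of bounded continuous functions, that it is the inf-convolution of relative entropy and the metric generated by $\Gamma$. We determine when this formula holds. For a class of measurable functions that need be neither bounded nor convex, we give a condition that is necessary and sufficient for the formula to hold for all reference measures comparable to a given one. We also obtain the formula, with an optimal test function, for a large family of classes without exponential moments. Finally, we show that a nonconstant divergence can replace relative entropy for every admissible class exactly when it is convex with compact sublevel sets, and we characterize the bounded admissible classes on a noncompact space for which every convex lower semicontinuous divergence can be used.
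\end{abstract}

\maketitle

\section{Introduction}

Suppose that a system with unknown law $\mu$ is studied through a tractable design model $\nu$, and that one wants to bound the mean under $\mu$ of a performance measure $g$. The standard tool is relative entropy, which is given by $R(\mu\|\nu)\doteq\int_S\log(d\mu/d\nu)\,d\mu$ if $\mu\ll\nu$ and is infinite otherwise. The bounds come from the Donsker--Varadhan formula \cite[Lemma 1.4.3]{DE}
\begin{equation}\label{DV}
R(\mu\|\nu)=\sup_g\left\{\int_S g\,d\mu-\log\int_S e^g\,d\nu\right\},
\end{equation}
in which $g$ ranges over the bounded measurable functions. They say nothing when $\mu\not\ll\nu$. Dupuis and Mao \cite{DM,Mao} therefore let $g$ range only over a class $\Gamma$, and call the resulting supremum the $\Gamma$-divergence $G_\Gamma(\mu\|\nu)$. Their main result \cite[Theorem 2.4]{Mao} is the inf-convolution formula
\begin{equation}\label{IC}
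G_\Gamma(\mu\|\nu)=\inf_{\gamma\in\cP(S)}\left\{R(\gamma\|\nu)+W_\Gamma(\mu,\gamma)\right\},
\end{equation}
where $\cP(S)$ is the set of probability measures on $S$ and $W_\Gamma(\mu,\gamma)\doteq\sup_{g\in\Gamma}\int_S g\,d(\mu-\gamma)$. They assume that $S$ is Polish and that $\Gamma$ is \textbf{admissible}: a closed, convex, symmetric and measure determining set of bounded continuous functions which contains the constants. Many performance measures are unbounded, however, and many classes used in computation are not convex. Which classes satisfy \eqref{IC}? And which divergences can take the place of $R$?

Several sufficient conditions are known. Liu and Chaudhuri \cite{LC} treat convex classes of bounded measurable functions and general $f$-divergences, allowing $\gamma$ to be finitely additive. Birrell, Dupuis, Katsoulakis, Pantazis and Rey-Bellet \cite{BDKPR} prove the formula on Polish spaces for $f$ of superlinear growth, and extend it to unbounded Lipschitz functions. A version for R\'enyi divergences on compact spaces is proved in \cite{BPDKR}. Unbounded functions have also been studied in the theory of entropy minimization. A theorem of Csisz\'ar and Mat\'u\v{s} \cite{CM03,CM06} yields \eqref{IC} for convex $\Gamma$, provided that the functions with $\int_S e^g\,d\nu=\infty$ are first deleted from $\Gamma$. Biagini and \v{C}ern\'y \cite{BC} prove a duality of the same kind in utility maximization, and show that a gap can occur without the deletion. L\'eonard \cite{Leo} assumes that each test function has some finite exponential moment, and admits singular linear forms in place of $\gamma$. In these last results either the metric $W_\Gamma$ or the set of competitors $\gamma$ is changed.

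In this paper we keep the formula as it stands and find conditions that are necessary as well as sufficient. The main result, Theorem \ref{thm:main}, applies on any measurable space and to any class of $\mu$-integrable functions that contains $0$. It evaluates the right side of \eqref{IC}, and shows that \eqref{IC} holds for all reference measures comparable to $\nu$ if and only if $\Gamma$ has a one-sided approximation property. One consequence is that convexity is necessary, up to closure. In the other direction we find that exponential moments are not needed. For instance, \eqref{IC} holds for \emph{every} $\nu$ when $\Gamma$ is the unit ball of a reproducing kernel Hilbert space of $\mu$-integrable functions, however fast the kernel grows.

For the second question, we prove that the formula holds for all admissible classes exactly when the divergence, assumed nonconstant, is convex with compact sublevel sets. Thus the growth hypothesis of \cite{BDKPR} and the compactness hypothesis of \cite{BPDKR} cannot be removed. It also follows that \eqref{IC} does not extend to all closed convex classes of unbounded continuous functions.

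Section \ref{sec:RE} deals with relative entropy. It contains the criterion (Theorem \ref{thm:main}) and the result on classes without exponential moments (Theorem \ref{thm:closed}). Section \ref{sec:comp} characterizes the divergences that can be used with every admissible class (Theorem \ref{thm:D}), and the bounded admissible classes that can be used with every divergence (Theorem \ref{thm:Gamma}). Section \ref{sec:ex} gives examples.

\section{Formulation and Range of Validity of the Formula}\label{sec:RE}

In this section $(S,\mathcal B)$ is an arbitrary measurable space. We write $\gamma(g)$ for $\int_S g\,d\gamma$ and $\co\Gamma$ for the convex hull of $\Gamma$. We fix $\nu\in\cP(S)$, a finite signed measure $\mu$ with $\mu(S)=1$, and a set $\Gamma$ of real measurable functions such that
\[
0\in\Gamma\subset L^1(|\mu|).
\]
Signed $\mu$ are allowed because they are allowed in \cite{Mao}. If $\Gamma$ contains the constants and $\mu(S)\ne1$, both sides of \eqref{IC} are infinite.

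\subsection{Definitions and the main theorem}

\begin{definition}
For $\gamma\in\cP(S)$ let $W_\Gamma(\mu,\gamma)\doteq\sup_{g\in\Gamma}\{\mu(g)-\gamma(g)\}$ if $\Gamma\subset L^1(\gamma)$, and let $W_\Gamma(\mu,\gamma)\doteq\infty$ otherwise. With the convention $\log\infty=\infty$, set
\begin{align*}
G_\Gamma(\mu\|\nu)&\doteq\sup_{g\in\Gamma}\left\{\mu(g)-\log\nu(e^g)\right\},\\
I_\Gamma(\mu\|\nu)&\doteq\inf_{\gamma\in\cP(S)}\left\{R(\gamma\|\nu)+W_\Gamma(\mu,\gamma)\right\}.
\end{align*}
\end{definition}

All three quantities lie in $[0,\infty]$. If $R(\gamma\|\nu)<\infty$ and $\nu(e^h)<\infty$, then \eqref{DV} and truncation give
\begin{equation}\label{ent}
\gamma(h^+)<\infty,\qquad \gamma(h)\le R(\gamma\|\nu)+\log\nu(e^h).
\end{equation}
Hence $G_\Gamma\le I_\Gamma$ always. We center the test functions by putting $\tilde g\doteq g-\mu(g)$, so that
\begin{equation}\label{Gcentered}
G_\Gamma(\mu\|\nu)=-\log\inf_{g\in\Gamma}\nu(e^{\tilde g}).
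\end{equation}
Let
\[
\cP_\Gamma(\nu)\doteq\{\gamma\in\cP(S):R(\gamma\|\nu)<\infty,\ \Gamma\subset L^1(\gamma)\}.
\]
This set is convex, and with $\gamma$ it contains every probability measure that has a bounded density with respect to $\gamma$. We call $\nu'\in\cP(S)$ \textbf{comparable} to $\nu$ if $C^{-1}\nu\le\nu'\le C\nu$ for some constant $C$.

\begin{definition}
Let $h:S\to\R$ be measurable and bounded below, with $\nu(e^h)<\infty$. We call $h$ a \textbf{weak majorant} if
\[
\inf_{g\in\co\Gamma}\gamma\big((\tilde g-h)^+\big)=0\quad\text{for every }\gamma\in\cP_\Gamma(\nu),
\]
and a \textbf{strong majorant} if
\[
\inf_{g\in\Gamma}\nu\big((e^{\tilde g}-e^h)^+\big)=0.
\]
\end{definition}

Neither notion changes when $\nu$ is replaced by a comparable measure.

\begin{theorem}\label{thm:main}
The following conclusions hold.

\noindent 1) $I_\Gamma(\mu\|\nu)=\sup\{-\log\nu(e^h):h\text{ is a weak majorant}\}$.

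\noindent 2) The following two statements are equivalent.

i) $G_\Gamma(\mu\|\nu')=I_\Gamma(\mu\|\nu')$ for every $\nu'$ comparable to $\nu$.

ii) Every weak majorant is a strong majorant.
\end{theorem}

\begin{remark}
Part 1) and \eqref{Gcentered} give the exact gap in \eqref{IC} for each pair $(\mu,\nu)$. Some variation of $\nu$ is needed in part 2), since $G_\Gamma(\nu\|\nu)=I_\Gamma(\nu\|\nu)=0$ regardless of the structure of $\Gamma$. Part 2) implies that \eqref{IC} holds for all $\nu\in\cP(S)$ if and only if ii) holds for all $\nu$.
\end{remark}

The proof uses two lemmas. The first relates weak majorants to $W_\Gamma$.

\begin{lemma}\label{lem:sep}
Let $h$ be measurable and bounded below, with $\nu(e^h)<\infty$. Then $h$ is a weak majorant if and only if $\gamma(h)+W_\Gamma(\mu,\gamma)\ge0$ for all $\gamma\in\cP_\Gamma(\nu)$.
\end{lemma}

\begin{proof}
Let $\gamma\in\cP_\Gamma(\nu)$. Then $h\in L^1(\gamma)$ by \eqref{ent}. For $g\in\co\Gamma$,
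\[
-W_\Gamma(\mu,\gamma)\le\gamma(\tilde g)\le\gamma(h)+\gamma\big((\tilde g-h)^+\big),
\]
which proves necessity. Conversely, $\inf_{g\in\co\Gamma}\gamma((\tilde g-h)^+)$ is the distance in $L^1(\gamma)$ from $h$ to the convex set $\{\tilde g+u:g\in\co\Gamma,\ u\in L^1_+(\gamma)\}$. If it is positive, the Hahn--Banach theorem gives $b\in L^\infty(\gamma)$, necessarily nonnegative and nonzero, with $\gamma(bh)<\inf_{g\in\Gamma}\gamma(b\tilde g)$. The measure $\gamma'\doteq b\gamma/\gamma(b)$ then belongs to $\cP_\Gamma(\nu)$ and satisfies $\gamma'(h)+W_\Gamma(\mu,\gamma')<0$.
\end{proof}

The second lemma adapts the construction of the generalized information projection, due to Csisz\'ar \cite{Cs} and Tops\o e \cite{Top}, to a convex penalty.

\begin{lemma}\label{lem:proj}
There is a measurable $q:S\to[0,\infty)$ with $\nu(q)=e^{-I_\Gamma(\mu\|\nu)}$ such that $\log(q\vee\eps)$ is a weak majorant for every $\eps>0$.
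\end{lemma}

\begin{proof}
Write $I=I_\Gamma(\mu\|\nu)$ and $F(\gamma)=R(\gamma\|\nu)+W_\Gamma(\mu,\gamma)$. If $I=\infty$, then $W_\Gamma(\mu,\cdot)=\infty$ on $\cP_\Gamma(\nu)$, and $q=0$ works by Lemma \ref{lem:sep}. Assume $I<\infty$. If $F(\gamma)$ and $F(\gamma')$ are finite, $0<t<1$ and $\sigma=t\gamma+(1-t)\gamma'$, then
\[
tR(\gamma\|\nu)+(1-t)R(\gamma'\|\nu)=R(\sigma\|\nu)+tR(\gamma\|\sigma)+(1-t)R(\gamma'\|\sigma).
\]
Since $W_\Gamma(\mu,\cdot)$ is convex and $F(\sigma)\ge I$,
\begin{equation}\label{comp}
tR(\gamma\|\sigma)+(1-t)R(\gamma'\|\sigma)\le tF(\gamma)+(1-t)F(\gamma')-I.
\end{equation}
Choose $\gamma_n$ with $F(\gamma_n)\to I$. By \eqref{comp} with $t=1/2$ and Pinsker's inequality, $\{\gamma_n\}$ is Cauchy in total variation. Let $p\nu$ be its limit. By \eqref{DV}, relative entropy is lower semicontinuous in its second argument with respect to total variation. Put $\gamma'=\gamma_n$ in \eqref{comp}, let $n\to\infty$, divide by $t$, and let $t\to0$. This gives $R(\gamma\|p\nu)\le F(\gamma)-I$. Therefore, whenever $F(\gamma)<\infty$, the function $\log p$ is $\gamma$-integrable and
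\[
\gamma(\log p)=R(\gamma\|\nu)-R(\gamma\|p\nu)\ge I-W_\Gamma(\mu,\gamma).
\]
By Lemma \ref{lem:sep}, $q\doteq e^{-I}p$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
1) If $h$ is a weak majorant and $\gamma\in\cP_\Gamma(\nu)$, then Lemma \ref{lem:sep} and \eqref{ent} give
\[
R(\gamma\|\nu)+W_\Gamma(\mu,\gamma)\ge R(\gamma\|\nu)-\gamma(h)\ge-\log\nu(e^h).
\]
For other $\gamma$ the left side is infinite. Thus $I_\Gamma(\mu\|\nu)$ is at least the supremum. The reverse inequality follows from Lemma \ref{lem:proj} by letting $\eps\to0$.

2) Assume ii), and let $\nu'$ be comparable to $\nu$. Every weak majorant $h$ satisfies $\inf_{g\in\Gamma}\nu'(e^{\tilde g})\le\nu'(e^h)$. By \eqref{Gcentered} and part 1), $G_\Gamma(\mu\|\nu')\ge I_\Gamma(\mu\|\nu')$, and i) follows.

Now assume i). Let
\[
A\doteq\{u\in L^1(\nu):u\ge e^{\tilde g}\ \nu\text{-a.s. for some }g\in\Gamma\},
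\]
and let $K$ be the closed convex hull of $A$ in $L^1(\nu)$.

\emph{Step 1: $e^h\in K$ for every weak majorant $h$.} Otherwise there is $b\in L^\infty(\nu)$ with $\nu(be^h)<\inf_{u\in A}\nu(bu)$. We have $b\ge0$ because $A+L^1_+(\nu)\subset A$. The members of $A$ are nonnegative, so the strict inequality persists when a small positive constant is added to $b$. Then $\nu'\doteq b\nu/\nu(b)$ is comparable to $\nu$, and
\[
G_\Gamma(\mu\|\nu')=-\log\inf_{u\in A}\nu'(u)<-\log\nu'(e^h)\le I_\Gamma(\mu\|\nu'),
\]
contrary to i).

\emph{Step 2: removal of the convex hull.} Fix a weak majorant $h$. The set $\{u\in K:u\le e^h\}$ is nonempty, closed, convex and uniformly integrable, hence weakly compact. Let $\bar u$ minimize $\nu(u)$ over this set. Choose finite convex combinations
\[
a_n=\sum_i\theta_{n,i}u_{n,i}\to\bar u\quad\text{in }L^1(\nu),\qquad u_{n,i}\in A,
\]
and define
\[
m_n\doteq\prod_i u_{n,i}^{\theta_{n,i}},\qquad s_n\doteq\sum_i\theta_{n,i}\sqrt{u_{n,i}}.
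\]
Then $m_n\le s_n^2\le a_n$. Moreover $m_n\ge e^{\tilde g}$ a.s.\ for some $g\in\co\Gamma$, and so $\log(m_n\vee\eps)$ is a weak majorant for all $\eps>0$. Step 1 gives $m_n\vee\eps\in K$, and hence $m_n\in K$.

The sequence $\{m_n\}$ is uniformly integrable, since $0\le m_n\le a_n$. Along a subsequence it converges weakly to some $m\in K$ with $m\le\bar u$. By minimality $\nu(m)=\nu(\bar u)$, so that $\nu(a_n-m_n)\to0$. It follows that $s_n^2\to\bar u$ in $L^1(\nu)$, and therefore $s_n\to\sqrt{\bar u}$ in $L^2(\nu)$. It also follows that
\[
\sum_i\theta_{n,i}\,\nu\big((\sqrt{u_{n,i}}-s_n)^2\big)=\nu(a_n-s_n^2)\to0.
\]
We can thus choose indices $i_n$ with $\sqrt{u_{n,i_n}}\to\sqrt{\bar u}$ in $L^2(\nu)$, and then $u_{n,i_n}\to\bar u$ in $L^1(\nu)$. If $g_n\in\Gamma$ satisfies $e^{\tilde g_n}\le u_{n,i_n}$, then
\[
\nu\big((e^{\tilde g_n}-e^h)^+\big)\le\nu\big((u_{n,i_n}-\bar u)^+\big)\to0.
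\]
Hence $h$ is a strong majorant.
\end{proof}

\subsection{Classes with exponential moments}

Let $\Gamma_\nu\doteq\{g\in\Gamma:\nu(e^g)<\infty\}$. For $g\in\Gamma_\nu$ put
\[
J(g)\doteq\mu(g)-\log\nu(e^g),\qquad p_g\doteq e^g/\nu(e^g).
\]
The next proposition is the theorem of Csisz\'ar and Mat\'u\v{s} \cite{CM03,CM06} in the present notation. We include the short proof.

\begin{proposition}\label{prop:CM}
If $\Gamma$ is convex, then $G_\Gamma(\mu\|\nu)=I_{\Gamma_\nu}(\mu\|\nu)$. If this value is finite, the infimum defining $I_{\Gamma_\nu}(\mu\|\nu)$ is attained at a measure $\gamma^*$ such that
\begin{equation}\label{CM}
R(\gamma^*\|p_g\nu)\le G_\Gamma(\mu\|\nu)-J(g)\quad\text{for all }g\in\Gamma_\nu.
\end{equation}
\end{proposition}

\begin{proof}
Write $G=G_\Gamma(\mu\|\nu)$. Since $G=G_{\Gamma_\nu}(\mu\|\nu)\le I_{\Gamma_\nu}(\mu\|\nu)$, we may assume $G<\infty$. For $g,k\in\Gamma_\nu$ and $0<t<1$, the inequality $J(tg+(1-t)k)\le G$ reads
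\begin{equation}\label{ren}
-\log\nu(p_g^tp_k^{1-t})\le G-tJ(g)-(1-t)J(k).
\end{equation}
Choose $g_n$ with $J(g_n)\to G$. The case $t=1/2$ shows that $\{\sqrt{p_{g_n}}\}$ is Cauchy in $L^2(\nu)$, so $p_{g_n}\to p$ in $L^1(\nu)$ for some probability density $p$. Put $\gamma^*\doteq p\nu$. Taking $k=g_n$ in \eqref{ren}, letting $n\to\infty$, and using $1-x\le-\log x$, we get
\[
\gamma^*\left(\frac{1-(p_g/p)^t}{t}\right)\le G-J(g).
\]
The integrand is at least $1-p_g/p\in L^1(\gamma^*)$, and it increases to $\log(p/p_g)$ as $t\downarrow0$. This proves \eqref{CM}. The case $g=0$ gives $R(\gamma^*\|\nu)<\infty$. Hence each $g\in\Gamma_\nu$ is $\gamma^*$-integrable, and \eqref{CM} can be rewritten as $R(\gamma^*\|\nu)+\mu(g)-\gamma^*(g)\le G$.
\end{proof}

Thus convexity is sufficient for \eqref{IC} when $\Gamma=\Gamma_\nu$, and in particular in the setting of \cite{Mao}. Theorem \ref{thm:main} supplies the converse.

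\begin{corollary}\label{cor:convex}
1) Suppose $\nu(e^g)<\infty$ for all $g\in\Gamma$. Then \eqref{IC} holds for all reference measures comparable to $\nu$ if and only if
\begin{equation}\label{almost}
\inf_{g\in\Gamma}\nu\big((e^{\tilde g}-e^{\tilde k})^+\big)=0\quad\text{for every }k\in\co\Gamma.
\end{equation}

\noindent 2) Suppose $\Gamma$ is uniformly bounded. Then \eqref{IC} holds for all $\mu,\nu\in\cP(S)$ if and only if the closure of $\Gamma+\R$ in $L^1(\rho)$ is convex for every $\rho\in\cP(S)$.
\end{corollary}

\begin{proof}
1) For $k\in\co\Gamma$ the function $\tilde k\vee(-n)$ is a weak majorant. If it is strong, the infimum in \eqref{almost} is at most $e^{-n}$. This proves necessity. Conversely, \eqref{almost} gives $G_\Gamma=G_{\co\Gamma}$ at every comparable reference measure, and $G_{\co\Gamma}=I_{\co\Gamma}=I_\Gamma$ by Proposition \ref{prop:CM}.

2) For necessity take $\mu=\nu=\rho$ and $k\in\co\Gamma$. Since $\rho(\tilde g)=\rho(\tilde k)=0$,
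\[
\rho(|\tilde g-\tilde k|)=2\rho\big((\tilde g-\tilde k)^+\big)\le2e^{\|\tilde k\|_\infty}\rho\big((e^{\tilde g}-e^{\tilde k})^+\big).
\]
By \eqref{almost}, $\Gamma+\R$ and $\co\Gamma+\R$ have the same closure. For sufficiency take $\rho=(\mu+\nu)/2$. Each $k\in\co\Gamma$ is a limit in $L^1(\rho)$ of functions $g_n+c_n$ with $g_n\in\Gamma$, and the constants $c_n$ are necessarily bounded. Hence $J(g_n)\to J(k)$, and again $G_\Gamma=G_{\co\Gamma}=I_\Gamma$.
\end{proof}

\subsection{Classes without exponential moments}

When $\Gamma_\nu\ne\Gamma$, Proposition \ref{prop:CM} involves the wrong metric, and it can happen that $\Gamma_\nu=\{0\}$. We now show that a closure property can take the place of exponential integrability.

\begin{condition}\label{cond}
The set $\Gamma$ is convex, and there is $\lambda\in\cP(S)$ equivalent to $\nu$ such that the following hold with $\rho\doteq|\mu|+\lambda$.

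\noindent 1) $R(\lambda\|\nu)+W_\Gamma(\mu,\lambda)<\infty$.

\noindent 2) If a sequence in $\Gamma+\R$ is bounded in $L^1(\rho)$ and converges $\rho$-a.e., then its limit agrees $\rho$-a.e.\ with a member of $\Gamma+\R$.

\noindent 3) Either (a) $\{\tilde g:g\in\Gamma\}$ is uniformly $|\mu|$-integrable, or (b) $\mu\in\cP(S)$ and $R(\mu\|\nu)<\infty$.
\end{condition}

Part 1) holds with $\lambda=\nu$ whenever $W_\Gamma(\mu,\nu)<\infty$. Examples \ref{ex:face} and \ref{ex:ui} show that neither 1) nor 3) can be omitted.

\begin{theorem}\label{thm:closed}
Under Condition \ref{cond} the following conclusions hold.

\noindent 1) $G_\Gamma(\mu\|\nu)=I_\Gamma(\mu\|\nu)$, and the supremum defining $G_\Gamma(\mu\|\nu)$ is attained at some $g^*\in\Gamma$.

\noindent 2) The optimizer $g^*$ is $\nu$-a.s.\ unique up to an additive constant, and $\gamma^*=p_{g^*}\nu$ satisfies
\[
R(\gamma\|\gamma^*)\le R(\gamma\|\nu)+W_\Gamma(\mu,\gamma)-G_\Gamma(\mu\|\nu)\quad\text{for all }\gamma\in\cP(S).
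\]

\noindent 3) The infimum in \eqref{IC} is attained if and only if $W_\Gamma(\mu,\gamma^*)=\mu(g^*)-\gamma^*(g^*)$, and then $\gamma^*$ is the only minimizer.
\end{theorem}

The proof uses the theorem of Koml\'os \cite{Kom}: a bounded sequence in $L^1$ has a subsequence whose Ces\`aro means converge a.e. This substitute for compactness is familiar from utility maximization \cite{KS}.

\begin{proof}
1) Let $q$ be given by Lemma \ref{lem:proj}, and put $h_n=\log(q\vee n^{-1})$. Let $\gamma=\lambda$ in case (a) and $\gamma=(\lambda+\mu)/2$ in case (b). Then $\gamma\in\cP_\Gamma(\nu)$, so there are $g_n\in\Gamma$ with $\gamma((\tilde g_n-h_n)^+)\le2^{-n}$. The nonnegative function
\[
v\doteq h_1+\sum_n(\tilde g_n-h_n)^+
\]
is $\gamma$-integrable and dominates every $\tilde g_n$. Since $\gamma$ is equivalent to $\nu$, the series converges $\nu$-a.s., and
\begin{equation}\label{limsup}
\limsup_{n\to\infty}\tilde g_n\le\log q\quad\nu\text{-a.s.}
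\end{equation}
From $\lambda(\tilde g_n)\ge-W_\Gamma(\mu,\lambda)$ we get $\lambda(|\tilde g_n|)\le2\lambda(v)+W_\Gamma(\mu,\lambda)$. The sequence is also bounded in $L^1(|\mu|)$. This is assumed in case (a), while in case (b) $\mu(|\tilde g_n|)\le2\mu(v)$.

By Koml\'os' theorem and part 2) of the condition, the Ces\`aro means of a subsequence converge $\rho$-a.e.\ to some $k\in\Gamma+\R$. These means have $\mu$-integral $0$ and are bounded above by $v$. Hence $\mu(k)=0$ in case (a) by uniform integrability, and $\mu(k)\ge0$ in case (b) by Fatou's lemma. By \eqref{limsup}, $e^k\le q$ $\nu$-a.s. Writing $k=g^*+c$ with $g^*\in\Gamma$, we obtain
\[
J(g^*)=\mu(k)-\log\nu(e^k)\ge-\log\nu(q)=I_\Gamma(\mu\|\nu)\ge G_\Gamma(\mu\|\nu).
\]

2) By \eqref{CM}, $p_{g^*}\nu=\gamma^*$ for every optimizer $g^*$, which gives uniqueness. For $\gamma\in\cP_\Gamma(\nu)$,
\begin{equation}\label{pyth}
R(\gamma\|\gamma^*)=R(\gamma\|\nu)+\mu(g^*)-\gamma(g^*)-G_\Gamma(\mu\|\nu),
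\end{equation}
and the inequality follows. For other $\gamma$ its right side is infinite.

3) By 2), the only possible minimizer is $\gamma^*$. By Proposition \ref{prop:CM}, $R(\gamma^*\|\nu)<\infty$ and $g^*\in L^1(\gamma^*)$. Thus \eqref{pyth} is also valid for $\gamma=\gamma^*$, and this gives the criterion.
\end{proof}

\begin{corollary}\label{cor:compact}
Suppose that $\Gamma$ is convex, sequentially compact under pointwise convergence and uniformly $|\mu|$-integrable, and that there is a finite measurable $w\ge1$ with $|g|\le w$ for all $g\in\Gamma$. Then the conclusions of Theorem \ref{thm:closed} hold for every $\nu\in\cP(S)$.
\end{corollary}

\begin{proof}
Let $\lambda$ be proportional to $w^{-1}\nu$. It has a bounded density and $\lambda(w)<\infty$, so parts 1) and 3) of Condition \ref{cond} hold, and $\Gamma$ is bounded in $L^1(\rho)$. If $g_n\in\Gamma$ and $\{g_n+c_n\}$ is bounded in $L^1(\rho)$, then $\{c_n\}$ is bounded. A subsequence therefore converges pointwise to a member of $\Gamma+\R$, which gives part 2).
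\end{proof}

\section{Other Divergences and the Connection with Compactness}\label{sec:comp}

We now replace relative entropy by a general functional. We return to the topological setting of \cite{Mao}, with a weight added to allow unbounded functions.

\subsection{Preliminary results}

Let $(S,d)$ be a complete separable metric space and let $w:S\to[1,\infty)$ be continuous. Let $C_w$ be the space of continuous $g$ for which $g/w$ is bounded, with the weak topology induced by the signed measures $\eta$ such that $|\eta|(w)<\infty$. Let $\cP_w\doteq\{\gamma\in\cP(S):\gamma(w)<\infty\}$, with the weak topology induced by $C_w$. The map $\gamma\mapsto w\gamma$ identifies $\cP_w$ with a closed set of finite measures under weak convergence. Thus $\cP_w$ is metrizable, and by Prokhorov's theorem a closed subset is compact if the corresponding measures $w\gamma$ have bounded mass and are tight.

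We call $\Gamma\subset C_w$ \textbf{admissible} if it is closed, convex and symmetric, contains the constants, and separates the points of $\cP_w$. For $w=1$ this is \cite[Definition 2.2]{Mao}. Let $D:\cP_w\to[0,\infty]$ be not identically infinite, and put
\[
D^*(g)\doteq\sup_{\gamma\in\cP_w}\{\gamma(g)-D(\gamma)\}.
\]
For $\mu\in\cP_w$ the analogue of \eqref{IC} is
\begin{equation}\label{ICD}
\sup_{g\in\Gamma}\{\mu(g)-D^*(g)\}=\inf_{\gamma\in\cP_w}\{D(\gamma)+W_\Gamma(\mu,\gamma)\}.
\end{equation}
The left side never exceeds the right side. Fix $x_0\in S$. Neither side changes when $\Gamma$ is replaced by $\Gamma^0\doteq\{g-g(x_0):g\in\Gamma\}$.

\begin{definition}
A nonempty class $\Gamma\subset C_w$ is \textbf{bounded} if $\sup_{g\in\Gamma^0}\|g/w\|_\infty<\infty$. It is \textbf{compact modulo constants} if it is bounded and $\Gamma^0$ is compact in the topology of pointwise convergence.
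\end{definition}

We use Fan's minimax theorem \cite{Fan} in the following form. Let $X$ be a compact convex subset of a Hausdorff topological vector space and let $Y$ be a convex set. If $F:X\times Y\to\R$ is concave and upper semicontinuous in $x$ and convex in $y$, then $\max_x\inf_yF=\inf_y\max_xF$.

\begin{lemma}\label{lem:Fan}
If $D$ is convex and $\Gamma$ is convex and compact modulo constants, then \eqref{ICD} holds for all $\mu\in\cP_w$, and the supremum is attained.
\end{lemma}

\begin{proof}
Restriction to a countable dense subset of $S$ is continuous and injective on the compact set $\Gamma^0$, which is therefore metrizable. By dominated convergence, $g\mapsto\gamma(g)$ is continuous on $\Gamma^0$ for each $\gamma\in\cP_w$. Apply Fan's theorem with $X=\Gamma^0$, $Y=\{D<\infty\}$ and $F(g,\gamma)=D(\gamma)+\mu(g)-\gamma(g)$.
\end{proof}

\subsection{Divergences that can be used with every class}

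\begin{theorem}\label{thm:D}
Suppose $D$ is not constant. Then \eqref{ICD} holds for every admissible $\Gamma\subset C_w$ and every $\mu\in\cP_w$ if and only if $D$ is convex and its sublevel sets $\{D\le a\}$, $a<\infty$, are compact.
\end{theorem}

\begin{remark}
Sufficiency is the principle behind the results of \cite{Mao,BDKPR}, and the new part is necessity. Converses to the minimax theorem and to the attainment of extrema are known in locally convex spaces; see Simons \cite{Sim} and P\'erez-Aros and Thibault \cite{PT}. Here no attainment is assumed, and the class that produces a gap must be admissible.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Suppose $D$ is convex with compact sublevel sets. Let $V$ be the left side of \eqref{ICD}, which we may assume finite. The sets
\[
\{\gamma:D(\gamma)+\mu(g)-\gamma(g)\le V+\eps\},\qquad g\in\Gamma,\ \eps>0,
\]
are closed, and those with $g=0$ are compact. They have the finite intersection property, by Lemma \ref{lem:Fan} applied to convex hulls of finite subsets of $\Gamma$. A common point $\gamma$ satisfies $D(\gamma)+W_\Gamma(\mu,\gamma)\le V$.

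Conversely, suppose \eqref{ICD} always holds. For $\Gamma=C_w$ it states that
\[
D(\mu)=\sup_{g\in C_w}\{\mu(g)-D^*(g)\},
\]
so $D$ is convex and lower semicontinuous. Since $D$ is not constant, there are $\gamma_0,\mu\in\cP_w$, $g_0\in C_w$ and real numbers $a,b$ with
\begin{equation}\label{ab}
D(\gamma_0)<a<b<\mu(g_0)-D^*(g_0).
\end{equation}
Assume that some sublevel set $L=\{D\le a'\}$ is not compact. We construct an admissible class for which \eqref{ICD} fails at $\mu$.

\emph{Step 1: a family in $\{D\le a\}$ that is not tight.} Choose $t\in(0,1]$ with $D(\gamma_0)+ta'\le a$. For $\gamma\in L$ put
\[
\gamma'\doteq\Big(1-\frac t{\gamma(w)}\Big)\gamma_0+\frac t{\gamma(w)}\gamma.
\]
Then $D(\gamma')\le a$ and $\gamma'(w)\le M\doteq\gamma_0(w)+1$. Suppose the measures $w\gamma'$ were tight. For some compact $K$ we would have $\gamma'(w1_{K^c})\le t/2$, hence $\gamma(w1_{K^c})\le\gamma(w)/2$ and $\gamma(w)\le2\max_Kw$, for all $\gamma\in L$. The measures $w\gamma\le t^{-1}\gamma(w)\,w\gamma'$ would then have bounded mass and be tight, and $L$ would be compact. Thus $\{w\gamma':\gamma\in L\}$ is not tight.

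\emph{Step 2: separated bump functions.} There are $\delta,r>0$ such that for each nonempty compact $K$ some $w\gamma'$ gives mass greater than $\delta$ to $\{d(\cdot,K)\ge r\}$. Indeed, otherwise for each $\delta>0$ there would be compact sets $E_j$ such that every $w\gamma'$ gives mass at most $\delta2^{-j}$ to $\{d(\cdot,E_j)\ge1/j\}$. The set $\bigcap_{j\ge1}\{d(\cdot,E_j)\le1/j\}$ is closed and totally bounded, hence compact, and its complement would have mass at most $\delta$. This contradicts Step 1.

By induction and inner regularity we obtain measures $\gamma_1,\gamma_2,\dots$ among the $\gamma'$, and compact sets $K_n$ at mutual distance at least $r$, with $\gamma_n(w1_{K_n})>\delta$. Let $\phi_n$ be the multiple of $w\,(1-3d(\cdot,K_n)/r)^+$ for which $\gamma_n(\phi_n)=1$. Then $0\le\phi_n\le w/\delta$, and the supports of the $\phi_n$ are at mutual distance at least $r/3$. Hence $\sum_n\phi_n\le w/\delta$, and $\sum_n\alpha_n\phi_n\in C_w$ for every bounded sequence $\{\alpha_n\}$.

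\emph{Step 3: passage to a subsequence.} Put $\eps\doteq(b-a)/3$. Choose $B>0$ with $|\mu(g_0)|\le B/2$ and $|\gamma_n(g_0)|\le B/2$ for all $n$, and put $\tau_j\doteq4^{-j}\eps/B$. We claim that, after passing to a subsequence and relabeling,
\begin{equation}\label{cross}
\mu(\phi_j)\le\tau_j\quad\text{and}\quad\gamma_m(\phi_j)\le\tau_j\quad\text{for all }j\ge1,\ m\ge1,\ m\ne j.
\end{equation}
First arrange by a diagonal argument that $\ell_n\doteq\lim_m\gamma_m(\phi_n)$ exists for each $n$. By Fatou's lemma $\sum_n\ell_n\le M/\delta$, so $\ell_n\to0$. Also $\gamma(\phi_n)\to0$ for each $\gamma\in\cP_w$. Now choose $n_1<n_2<\cdots$ inductively, with $n_j$ so large that $\ell_{n_j}<\tau_j$ and $\mu(\phi_{n_j})\le\tau_j$, and that $\gamma_{n_i}(\phi_{n_j})\le\tau_j$ and $\gamma_{n_j}(\phi_{n_i})\le\tau_i$ for all $i<j$. This gives \eqref{cross}.

\emph{Step 4: the class and the upper bound.} Fix an integer $N\ge B/(b-a)$. For $n\ge N$ let
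\[
\mu_n\doteq\Big(1-\frac1n\Big)\mu+\frac1n\gamma_{2n-1},\qquad\eta_n\doteq\mu_n-\gamma_{2n},
\]
and define
\[
\Gamma\doteq\{g\in C_w:|\eta_n(g)|\le\eps\text{ for all }n\ge N\}.
\]
This set is closed, convex and symmetric, and contains the constants. Since $\sup_n|\eta_n|(w)<\infty$, it contains a positive multiple of every member of $C_w$. It is therefore admissible. For $g\in\Gamma$,
\[
D^*(g)\ge\gamma_{2n}(g)-a\ge\mu_n(g)-\eps-a,
\]
and $\mu_n(g)\to\mu(g)$. The left side of \eqref{ICD} is thus at most $a+\eps$.

\emph{Step 5: the lower bound.} Put $c_n\doteq\eta_n(g_0)$. By \eqref{ab},
\[
\gamma_{2n}(g_0)\le D^*(g_0)+a<\mu(g_0)-(b-a),
\]
while $\mu_n(g_0)\ge\mu(g_0)-B/n$. Hence $0\le c_n\le B$ for $n\ge N$. For $k\ge N$ define
\[
g_k\doteq g_0-\sum_{n=N}^knc_n\phi_{2n-1}+\sum_{n>k}c_n\phi_{2n}\in C_w.
\]
By \eqref{cross}, for $m\ge N$ and all $j$,
\[
\Big|\eta_m(\phi_j)-\frac1m1_{\{j=2m-1\}}+1_{\{j=2m\}}\Big|\le\tau_j.
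\]
In $\eta_m(g_k)$, the term $\eta_m(g_0)=c_m$ is cancelled by the main contribution of $\phi_{2m-1}$ if $m\le k$, and by that of $\phi_{2m}$ if $m>k$. The coefficient of $\phi_j$ in $g_k-g_0$ is at most $jB$ in absolute value. Therefore
\[
|\eta_m(g_k)|\le\sum_{j\ge1}jB\tau_j\le\eps,
\]
so that $g_k\in\Gamma$. In the same way $\mu(g_k)\ge\mu(g_0)-\eps$. Finally, $g_k\le g_0+B\sum_{n>k}\phi_{2n}$, and so $\limsup_k\gamma(g_k)\le\gamma(g_0)$ for every $\gamma\in\cP_w$. It follows that
\[
D(\gamma)+W_\Gamma(\mu,\gamma)\ge D(\gamma)-\gamma(g_0)+\mu(g_0)-\eps\ge\mu(g_0)-D^*(g_0)-\eps.
\]
The right side of \eqref{ICD} is thus at least $b-\eps>a+\eps$, a contradiction.
\end{proof}

We apply this to $f$-divergences. Let $f:[0,\infty)\to[0,\infty)$ be continuous and strictly convex with $f(1)=0$, and put $f^*(y)\doteq\sup_{t\ge0}\{ty-f(t)\}$. Let $D_f(\gamma\|\nu)\doteq\nu(f(d\gamma/d\nu))$ if $\gamma\ll\nu$, and $D_f(\gamma\|\nu)\doteq\infty$ otherwise.

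\begin{corollary}\label{cor:f}
Let $\nu\in\cP(S)$ have noncompact support, and let $D=D_f(\cdot\|\nu)$. Then
\begin{equation}\label{Lam}
D^*(g)=\inf_{c\in\R}\{c+\nu(f^*(g-c))\}\quad\text{for }g\in C_w,
\end{equation}
so that the left side of \eqref{ICD} is the $(f,\Gamma)$-divergence of \cite{BDKPR}. Formula \eqref{ICD} holds for all admissible $\Gamma\subset C_w$ and all $\mu\in\cP_w$ if and only if
\begin{equation}\label{cramer}
\nu(f^*(tw))<\infty\quad\text{for all }t>0.
\end{equation}
For convex classes that are compact modulo constants it holds without \eqref{cramer}.
\end{corollary}

\begin{proof}
For $s\ge0$ let $v(s)$ be the supremum of $\nu(gp-f(p))$ over $p\ge0$ with $\nu(wp)<\infty$ and $\nu(p)=s$. Then $v$ is concave, $v>-\infty$ and $v(1)=D^*(g)$. Moreover
\[
\sup_{s\ge0}\{v(s)-cs\}=\nu(f^*(g-c)).
\]
Here ``$\le$'' is clear, and ``$\ge$'' follows by maximizing pointwise over $0\le p\le n1_{\{w\le n\}}$ and using monotone convergence. Thus $c+\nu(f^*(g-c))\ge v(1)$ for all $c$. If $v(1)<\infty$, equality holds when $c$ is a supergradient of $v$ at $1$. This proves \eqref{Lam}.

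The last assertion is Lemma \ref{lem:Fan}. Since $D$ is strictly convex on its nonempty domain, it is not constant. It remains to show that \eqref{cramer} is equivalent to compactness of the sublevel sets.

Assume \eqref{cramer}. If $D(p\nu)\le a$, then Young's inequality gives
\[
\nu(wp1_E)\le t^{-1}\big(a+\nu(f^*(tw)1_E)\big)
\]
for all measurable $E$ and all $t>0$. The functions $wp$ are therefore uniformly integrable. They form a convex set which is closed in $L^1(\nu)$ by Fatou's lemma, and which is thus weakly compact. Hence $\{D\le a\}$ is compact.

Now assume that \eqref{cramer} fails for some $t$. If $f^*$ is not finite everywhere, then $f(s)\le C(1+s)$ for some $C$, and $D\le2C$ on $\{\gamma\in\cP_w:\gamma\ll\nu\}$. This set is not tight, because $\nu$ has noncompact support. If $f^*$ is finite everywhere, then $D^*(2tw)=\infty$ by \eqref{Lam}, since $2tw-c\ge tw$ outside a set on which $w$ is bounded. Choose $\gamma_n$ with $2t\gamma_n(w)-D(\gamma_n)\ge n$, so that $s_n\doteq1/\gamma_n(w)\to0$. The measures $(1-s_n)\gamma_1+s_n\gamma_n$ lie in $\{D\le D(\gamma_1)+2t\}$. They converge to $\gamma_1$ in total variation, but their integrals of $w$ converge to $\gamma_1(w)+1$. So they have no subsequence that converges in $\cP_w$.
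\end{proof}

\begin{remark}
1) For $w=1$, \eqref{cramer} says that $f$ is superlinear, as is assumed in \cite{BDKPR}. For the Jensen--Shannon and squared Hellinger divergences the formula therefore fails for some admissible class of bounded functions.

2) For relative entropy, \eqref{cramer} says that $\nu(e^{tw})<\infty$ for all $t$, a condition known from Sanov's theorem in weighted topologies \cite{Sch}. The class in Step 4 contains a positive multiple of $w$, so for it the right sides of \eqref{IC} and \eqref{ICD} agree. Thus \eqref{IC} fails for some admissible subset of $C_w$ as soon as one exponential moment of $w$ is infinite.

3) In \cite{BPDKR}, $D(\gamma)$ is the R\'enyi divergence of a fixed $P$ with respect to $\gamma$. It is bounded on the measures $(P+\delta_x)/2$, $x\in S$. On every noncompact $S$, formula \eqref{ICD} with $w=1$ therefore fails for some admissible class.
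\end{remark}

\subsection{Classes that can be used with every divergence}

Lemma \ref{lem:Fan} also has a converse. Its proof starts from a pair of iterated limits that do not commute, as in Grothendieck's compactness criterion \cite{Gro}.

\begin{theorem}\label{thm:Gamma}
Suppose $S$ is not compact, and let $\Gamma\subset C_w$ be admissible and bounded. Then \eqref{ICD} holds for every convex lower semicontinuous $D$ and every $\mu\in\cP_w$ if and only if $\Gamma$ is compact modulo constants.
\end{theorem}

\begin{proof}
Only necessity remains to be proved. Suppose $\Gamma^0$ is not pointwise compact. We have $\Gamma^0\subset\Gamma$, because $g+c=\lim_{t\to0}((1-t)g+t(c/t))$. Let $Q\subset S$ be countable and dense.

Suppose that every sequence in $\Gamma^0$ had a subsequence converging pointwise to a continuous function. The limit would lie in $\Gamma^0$, by dominated convergence and closedness. Then $\Gamma^0$ would be compact in the metrizable topology of convergence on $Q$, and within $\Gamma^0$ convergence on $Q$ would imply pointwise convergence. So $\Gamma^0$ would be pointwise compact. There is therefore a sequence $\{g_k\}\subset\Gamma^0$ with no such subsequence, and we may assume that $g_k\to u$ on $Q$.

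There exist $y\in S$, a limit point $\ell$ of $\{g_k(y)\}$, and $y_n\in Q$ with $y_n\to y$ and $u(y_n)\not\to\ell$. Otherwise $g_k(y)$ would converge for every $y$ to $\lim_{Q\ni z\to y}u(z)$, which is a continuous function of $y$. Passing to subsequences, and changing signs if necessary, we obtain $\delta>0$ with
\begin{equation}\label{double}
\lim_{k\to\infty}\big(g_k(y)-g_k(y_n)\big)\ge\delta\quad\text{for all }n.
\end{equation}

The set $T\doteq\{y,y_1,y_2,\dots\}$ is compact. Choose distinct points $x_n\notin T$, $n\ge1$, with no convergent subsequence. For $0<\eps<1$ let
\[
\gamma_n\doteq\Big(1-\frac\eps{w(x_n)}\Big)\delta_{y_n}+\frac\eps{w(x_n)}\delta_{x_n},
\]
and let $K$ be the set of all mixtures $\sum_np_n\gamma_n$ with $p_n\ge0$ and $\sum_np_n=1$. Since $\sup_n\gamma_n(w)<\infty$, $K$ is a convex subset of $\cP_w$.

We check that $K$ is closed. Given a bounded sequence $\{\alpha_n\}$, Tietze's theorem provides a bounded continuous $\psi$ with $\psi=0$ on $T$ and $\psi(x_n)=\alpha_n$. The integral of $\psi w$ with respect to $\sum_np_n\gamma_n$ is $\eps\sum_n\alpha_np_n$. Hence the coefficient vectors of a sequence in $K$ that converges in $\cP_w$ are weakly Cauchy in $\ell^1$. By Schur's theorem they converge in norm, and so the limit lies in $K$.

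Let $D$ be $0$ on $K$ and $\infty$ elsewhere, and let $\mu=\delta_y$. Since $\Gamma$ is bounded and $w$ is bounded on $T$, there is $C$ independent of $\eps$ with $|\gamma_n(g)-g(y_n)|\le C\eps$ for all $g\in\Gamma^0$ and all $n$. For such $g$,
\[
D^*(g)\ge\limsup_{n\to\infty}\gamma_n(g)\ge g(y)-C\eps,
\]
so the left side of \eqref{ICD} is at most $C\eps$. For $\gamma=\sum_np_n\gamma_n\in K$, \eqref{double} and dominated convergence give
\[
W_\Gamma(\mu,\gamma)\ge\lim_{k\to\infty}\sum_np_n\big(g_k(y)-g_k(y_n)\big)-C\eps\ge\delta-C\eps.
\]
Thus \eqref{ICD} fails when $2C\eps<\delta$.
\end{proof}

\section{Examples}\label{sec:ex}

We return to relative entropy and the notation of Section \ref{sec:RE}.

\subsection{Two classes for which the formula holds}

\begin{example}
$\Gamma$ is the unit ball of a reproducing kernel Hilbert space $H\subset L^1(|\mu|)$ of measurable functions, whose kernel $\kappa$ has a measurable diagonal.
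\end{example}

Here $W_\Gamma$ is the maximum mean discrepancy. The ball is weakly sequentially compact, weak convergence implies pointwise convergence, and $|g(x)|\le\sqrt{\kappa(x,x)}$ for $g\in\Gamma$. The inclusion of $H$ in $L^1(|\mu|)$ has a closed graph and is therefore bounded. So $\Gamma$ is weakly compact in $L^1(|\mu|)$, and hence uniformly integrable. By Corollary \ref{cor:compact}, \eqref{IC} holds and the supremum is attained for every $\nu$.

The infimum need not be attained. Take $S=\R$, $\kappa(x,y)=xy$ and $\mu=\delta_1$, and let $\nu$ have mean $0$ and $\nu(e^{tx})=\infty$ for all $t\ne0$. Then $\Gamma_\nu=\{0\}$, so $g^*=0$, $\gamma^*=\nu$ and both sides of \eqref{IC} vanish. However $W_\Gamma(\mu,\gamma^*)=1$.

\begin{example}
$S=\R^d$, $\mu$ and $\nu$ are equivalent probability measures with full support, $R(\mu\|\nu)<\infty$, and $\Gamma$ is the cone of $\mu$-integrable finite convex functions.
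\end{example}

The only bounded members of $\Gamma$ are the constants, so truncation is not available. Take $\lambda=\mu$ in Condition \ref{cond}. Parts 1) and 3)(b) are immediate. Finite convex functions that have finite limits on a dense set converge everywhere to a finite convex function \cite[Theorem 10.8]{Roc}. Together with Fatou's lemma this gives part 2). Theorem \ref{thm:closed} yields
\[
\max_{g\in\Gamma}\{\mu(g)-\log\nu(e^g)\}=\inf\{R(\gamma\|\nu):\gamma\in\cP_\Gamma(\nu),\ \gamma(g)\ge\mu(g)\text{ for all }g\in\Gamma\}.
\]

\subsection{Two classes for which it fails}

\begin{example}\label{ex:face}
$S=\{-1,0,1,2,\dots\}$, $\mu=\delta_0$, and $\Gamma$ is the span of $1_{\{x\ge1\}}$ and $x$. The measure $\nu$ charges every point, and $\nu(e^{tx})=\infty$ for all $t>0$.
\end{example}

Parts 2) and 3) of Condition \ref{cond} hold with $\lambda=\nu$. Since $W_\Gamma(\mu,\gamma)$ is finite only for $\gamma=\delta_0$, we have $I_\Gamma(\mu\|\nu)=-\log\nu(\{0\})$. If $g=s1_{\{x\ge1\}}+tx$ and $\nu(e^g)<\infty$, then $t\le0$, so that $g(-1)\ge0=g(0)$. Hence
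\[
G_\Gamma(\mu\|\nu)\le-\log\nu(\{-1,0\})<I_\Gamma(\mu\|\nu).
\]

\begin{example}\label{ex:ui}
$S=\mathbb Z\setminus\{0\}$, and $\mu(\{-n\})=\nu(\{n\})=2^{-n}$ for $n\ge1$. The class $\Gamma$ consists of the sums $\sum_na_ng_n$ with $a_n\ge0$ and $\sum_na_n\le1$, where
\[
g_n(x)\doteq2^n1_{\{x=-n\}}+(x\log4)1_{\{x\ge n\}}.
\]
\end{example}

This class is convex, sequentially compact under pointwise convergence, and bounded in $L^1(\mu+\nu)$. Thus parts 1) and 2) of Condition \ref{cond} hold with $\lambda=\nu$. For $g=\sum_na_ng_n$ we have $g\ge0$ and $\mu(g)=\sum_na_n$, and $\nu(e^g)=\infty$ when $\sum_na_n>1/2$. Hence $G_\Gamma(\mu\|\nu)\le1/2$. If $R(\gamma\|\nu)<\infty$, then $\gamma$ is carried by the positive integers, and it has a finite mean by \eqref{ent}. So $\gamma(g_n)\to0$ while $\mu(g_n)=1$, and $I_\Gamma(\mu\|\nu)\ge1$.

\subsection{Other directions}

Two questions are not settled here. Theorem \ref{thm:main} uses the exponential form of the dual of relative entropy, and for other divergences we have characterized validity for all admissible classes rather than for a given class. Also, Theorem \ref{thm:Gamma} covers only bounded classes. Its statement cannot extend unchanged, since the unbounded class $C_w$ satisfies \eqref{ICD} for every convex lower semicontinuous $D$ by the Fenchel--Moreau theorem.

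\begin{thebibliography}{99}

\bibitem{BC} S.~Biagini and A.~\v{C}ern\'y. Convex duality and Orlicz spaces in expected utility maximization. \emph{Math. Finance}, 30, 2020. arXiv:1711.09121.

\bibitem{BDKPR} J.~Birrell, P.~Dupuis, M.~A. Katsoulakis, Y.~Pantazis, and L.~Rey-Bellet. $(f,\Gamma)$-divergences: interpolating between $f$-divergences and integral probability metrics. \emph{J. Mach. Learn. Res.}, 23, 2022. arXiv:2011.05953.

\bibitem{BPDKR} J.~Birrell, Y.~Pantazis, P.~Dupuis, M.~A. Katsoulakis, and L.~Rey-Bellet. Function-space regularized R\'enyi divergences. In \emph{ICLR}, 2023. arXiv:2210.04974.

\bibitem{Cs} I.~Csisz\'ar. $I$-divergence geometry of probability distributions and minimization problems. \emph{Ann. Probab.}, 3:146--158, 1975.

\bibitem{CM03} I.~Csisz\'ar and F.~Mat\'u\v{s}. Information projections revisited. \emph{IEEE Trans. Inform. Theory}, 49:1474--1490, 2003.

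\bibitem{CM06} I.~Csisz\'ar and F.~Mat\'u\v{s}. Generalized maximum likelihood estimates for infinite dimensional exponential families. In \emph{Prague Stochastics 2006}, pages 288--297, 2006.

\bibitem{DE} P.~Dupuis and R.~S. Ellis. \emph{A Weak Convergence Approach to the Theory of Large Deviations}. Wiley, 1997.

\bibitem{DM} P.~Dupuis and Y.~Mao. Formulation and properties of a divergence used to compare probability measures without absolute continuity. \emph{ESAIM Control Optim. Calc. Var.}, 28, 2022.

\bibitem{Fan} K.~Fan. Minimax theorems. \emph{Proc. Nat. Acad. Sci. U.S.A.}, 39:42--47, 1953.

\bibitem{Gro} A.~Grothendieck. Crit\`eres de compacit\'e dans les espaces fonctionnels g\'en\'eraux. \emph{Amer. J. Math.}, 74:168--186, 1952.

\bibitem{Kom} J.~Koml\'os. A generalization of a problem of Steinhaus. \emph{Acta Math. Acad. Sci. Hungar.}, 18:217--229, 1967.

\bibitem{KS} D.~Kramkov and W.~Schachermayer. The asymptotic elasticity of utility functions and optimal investment in incomplete markets. \emph{Ann. Appl. Probab.}, 9:904--950, 1999.

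\bibitem{Leo} C.~L\'eonard. Minimization of entropy functionals. \emph{J. Math. Anal. Appl.}, 346:183--204, 2008. arXiv:0710.1462.

\bibitem{LC} S.~Liu and K.~Chaudhuri. The inductive bias of restricted $f$-GANs. arXiv:1809.04542, 2018.

\bibitem{Mao} Y.~Mao. \emph{Formulation and properties of a divergence used to compare probability measures without absolute continuity and its application to uncertainty quantification}. PhD thesis, Harvard University, 2020. arXiv:2011.08441.

\bibitem{PT} P.~P\'erez-Aros and L.~Thibault. Weak compactness of sublevel sets in complete locally convex spaces. arXiv:1801.07378, 2018.

\bibitem{Roc} R.~T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{Sch} A.~Schied. Cram\'er's condition and Sanov's theorem. \emph{Statist. Probab. Lett.}, 39:55--60, 1998.

\bibitem{Sim} S.~Simons. Maximinimax, minimax, and antiminimax theorems and a result of R.~C. James. \emph{Pacific J. Math.}, 40:709--718, 1972.

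\bibitem{Top} F.~Tops\o e. Information-theoretical optimization techniques. \emph{Kybernetika}, 15:8--27, 1979.

\end{thebibliography}

\end{document}
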